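\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{remark}[theo]{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent{\it #1.} }{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\Dir}{\mathcal D}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}

\title{A sharp counting theorem for convergent geometrically finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Let $\Gamma$ be a convergent geometrically finite group of isometries of a Hadamard manifold with pinched negative curvature. Let $N_j$ be the counting functions of its cusp groups and $E_j$ the Eisenstein series at the critical exponent. We prove that its orbital function satisfies
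$$N_\Gamma(x,y;R)\sim\sum_j E_j(x)E_j(y)N_j(R)\qquad\mbox{for all }x,y$$
if and only if the cusps satisfy a subexponentiality condition, and that the ratio of the two sides never has a limit other than $1$. In particular, the asymptotic $C\,L(R)R^{-\alpha}e^{\delta R}$, obtained by Peign\'e, Tapie and Vidotto for Schottky groups and $1<\alpha<2$, extends to all convergent geometrically finite groups with regularly varying cusps and to all exponents $\alpha\geq1$, with an explicit constant. For such cusps we also find the asymptotic when $\Gamma$ is divergent with infinite Bowen-Margulis measure.

\section{Introduction}

Let $X$ be a Hadamard manifold whose sectional curvatures lie between two negative constants, and let $\Gamma$ be a non-elementary, torsion-free, discrete group of isometries of $X$. We choose an origin $o\in X$ and write $|\gamma|=d(o,\gamma o)$. Our subject is the {\em orbital function}
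$$N_\Gamma(x,y;R)=\#\{\gamma\in\Gamma\mid d(x,\gamma y)\leq R\},\qquad x,y\in X.$$
Its exponential growth rate $\delta>0$ is the critical exponent of the Poincar\'e series $\sum_\gamma e^{-s|\gamma|}$. One calls $\Gamma$ {\em convergent} or {\em divergent} according to the behavior of this series at $s=\delta$.

When the length spectrum is non-arithmetic, Roblin \cite[Th\'eor\`eme 4.1.1]{Ro} proved that $e^{-\delta R}N_\Gamma(x,y;R)$ has a positive limit if the Bowen-Margulis measure $m_\Gamma$ is finite, and tends to $0$ if $m_\Gamma$ is infinite. In the second case, which includes all convergent groups, it remains to find an equivalent.

We assume throughout that $\Gamma$ is {\em geometrically finite} \cite{Bow}. Its limit set $\Lambda$ then consists of radial points and of finitely many distinct orbits $\Gamma\xi_1,\dots,\Gamma\xi_\ell$ of bounded parabolic points. Let $P_j$ be the stabilizer of $\xi_j$ and set
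$$N_j(R)=\#\{p\in P_j\mid |p|\leq R\},\qquad F_j(R)=e^{-\delta R}N_j(R),\qquad F=F_1+\dots+F_\ell .$$
Dal'bo, Otal and Peign\'e \cite{DOP} showed that if $\Gamma$ is convergent, then some $P_j$ has critical exponent $\delta$. They also showed that if $\Gamma$ is divergent, then $m_\Gamma$ is finite exactly when $\sum_{p\in P_j}|p|e^{-\delta|p|}<\infty$ for all $j$. There exist convergent Schottky groups \cite{DOP}, and convergent lattices in every dimension \cite{DPPS}.

We say that the cusps are {\em regularly varying} if there are a real number $\alpha$, a slowly varying function $L$ and constants $c_j\geq0$, not all zero, such that
$$F_j(R)=\bigl(c_j+o(1)\bigr)\frac{L(R)}{R^\alpha},\qquad 1\leq j\leq\ell.\leqno{\bf (RV)}$$
Peign\'e, Tapie and Vidotto \cite{PTV} proved that $N_\Gamma(o,o;R)\sim C\,L(R)R^{-\alpha}e^{\delta R}$ when $\Gamma$ is a convergent Schottky product of elementary groups with regularly varying cusps and $1<\alpha<2$. (Their hypotheses ${\bf H_2}$ and ${\bf H_3}$ concern annuli; summing over thin annuli gives {\bf (RV)}, with their constants divided by $\delta$.) They left the case $\alpha\geq2$ open. Their proof uses the coding of Schottky groups, and we know of no equivalent for other convergent geometrically finite groups; see also \cite{P} and the survey in the introduction of \cite{DPT}.

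To state our results, let $b_j(x)=\lim_{z\to\xi_j}\bigl(d(x,z)-d(o,z)\bigr)$. This Busemann function is $P_j$-invariant. When $\Gamma$ is convergent, the {\em Eisenstein series}
$$E_j(x)=\sum_{g\in P_j\backslash\Gamma}e^{-\delta b_j(gx)}$$
is finite (Lemma \ref{cusp}), and we set
$$N_{\rm cusp}(x,y;R)=\sum_{j=1}^\ell E_j(x)E_j(y)N_j(R).$$
An integrable function $f:[0,\infty)\to(0,\infty)$, with $f$ and $1/f$ locally bounded, is called {\em subexponential} if
\begin{equation}\label{long}
f(R+t)\sim f(R)\quad\mbox{as }R\to\infty,\mbox{ for every }t\in\R,
\end{equation}
\begin{equation}\label{jump}
\lim_{r\to\infty}\ \limsup_{R\to\infty}\ \frac1{f(R)}\int_r^{R-r}f(t)f(R-t)\dd t=0 .
\end{equation}
Up to normalization, these are the subexponential densities of probability theory \cite{CNW,FKZ}. Examples are $e^{-R^s}$ for $0<s<1$ and, after modification on a bounded interval, all the functions $L(R)R^{-\alpha}$ which are integrable at infinity. Our main result makes no regularity assumption on the cusps.

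\begin{theo}\label{main}
Let $\Gamma$ be a convergent geometrically finite group. For all $x,y\in X$,
\begin{equation}\label{limits}
\liminf_{R\to\infty}\frac{N_\Gamma(x,y;R)}{N_{\rm cusp}(x,y;R)}\ \leq\ 1\ \leq\ \limsup_{R\to\infty}\frac{N_\Gamma(x,y;R)}{N_{\rm cusp}(x,y;R)} .
\end{equation}
Moreover, the following assertions are equivalent.
\begin{enumerate}
\item[(i)] For all $x,y\in X$, the ratio in (\ref{limits}) has a limit in $[0,\infty]$.
\item[(ii)] For all $x,y\in X$, one has $N_\Gamma(x,y;R)\sim N_{\rm cusp}(x,y;R)$ as $R\to\infty$.
\item[(iii)] The function $F$ is subexponential, and $F_j(R+t)-F_j(R)=o(F(R))$ for all $j$ and $t$.
\end{enumerate}
\end{theo}

When there is a single cusp, (iii) just says that $F$ is subexponential. The next statement shows that a subexponential asymptotic for $\Gamma$ is equivalent to the same asymptotic for its cusps.

\begin{theo}\label{transfer}
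Let $\Gamma$ be a convergent geometrically finite group and $f$ a subexponential function. The following assertions are equivalent.
\begin{enumerate}
\item[(a)] For every $j$, the ratio $N_j(R)/(f(R)e^{\delta R})$ has a finite limit $c_j$.
\item[(b)] For all $x,y\in X$, the ratio $N_\Gamma(x,y;R)/(f(R)e^{\delta R})$ has a finite limit $C(x,y)$.
\end{enumerate}
When they hold, $C(x,y)=\sum_jc_jE_j(x)E_j(y)$.
\end{theo}

If $\Gamma$ is convergent, then $F$ is integrable. Under {\bf (RV)} the function $L(R)R^{-\alpha}$ is therefore subexponential, and we obtain the following extension of \cite{PTV}. It covers $\alpha\geq2$ as well as $\alpha=1$.

\begin{coro}\label{power}
Every convergent geometrically finite group satisfying {\bf (RV)} has the asymptotic
$$N_\Gamma(x,y;R)\sim\Bigl(\sum_{j=1}^\ell c_jE_j(x)E_j(y)\Bigr)\frac{L(R)}{R^\alpha}\,e^{\delta R}.$$
\end{coro}

Condition (iii) is not automatic. In Remark \ref{counter} we give a convergent group with one cusp for which $F$ satisfies (\ref{long}) and yet $N_\Gamma/N_{\rm cusp}$ is unbounded.

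Finally, we treat divergent groups. Such a group has a Patterson density $(\mu_x)_{x\in X}$, unique up to a factor. If $(\cdot|\cdot)$ denotes the Gromov product at $o$, the measure $e^{2\delta(\zeta|\xi_j)}{\rm d}\mu_o(\zeta)$ on $\Lambda\setminus\{\xi_j\}$ is $P_j$-invariant. We denote by $\kappa_j\in(0,\infty)$ the mass it gives to a fundamental domain of $P_j$.

\begin{theo}\label{div}
Let $\Gamma$ be a divergent geometrically finite group satisfying {\bf (RV)}, with $m_\Gamma$ infinite. Then $1\leq\alpha\leq2$ and, for all $x,y\in X$,
$$N_\Gamma(x,y;R)\sim\frac{\|\mu_x\|\,\|\mu_y\|}{\delta^2\sum_jc_j\kappa_j^2}\;w(R)\,e^{\delta R},$$
where
$$w(R)=\left\{\begin{array}{ll}
\displaystyle\frac{L(R)}{R}\Bigl(\int_R^\infty\frac{L(t)}t\dd t\Bigr)^{-2}&\mbox{if }\alpha=1,\\[3mm]
\displaystyle\frac{(\alpha-1)\sin(\pi(\alpha-1))}{\pi\,R^{2-\alpha}L(R)}&\mbox{if }1<\alpha<2,\\[3mm]
\displaystyle\Bigl(\int_1^R\frac{L(t)}t\dd t\Bigr)^{-1}&\mbox{if }\alpha=2.
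\end{array}\right.$$
\end{theo}

Corollary \ref{power}, Theorem \ref{div} and Roblin's theorem together give an equivalent of the orbital function for every geometrically finite group with regularly varying cusps.

\begin{remark}
For Schottky groups and $1<\alpha\leq2$, the asymptotic in Theorem \ref{div} is due to Vidotto \cite[Theorem C]{V}. His hypothesis on the cusps is weaker than {\bf (RV)}, so Theorem \ref{div} does not contain his result entirely. For some surfaces of finite area and $3/2<\alpha<2$, the order of magnitude was found in \cite{DPPS}. The three forms of $w$ are those of the scalar renewal theorems with infinite mean \cite{E,Do,AB}.
\end{remark}

The proofs use neither coding nor transfer operators. As in \cite{DOP,DPPS}, we cut geodesic segments at their excursions into the cusps. For a convergent group, one cut far from the origin yields a renewal inequality with a kernel of mass at most $1/2$, and this replaces the spectral gap. The ``single big jump'' principle for subexponential laws \cite{CNW,FKZ} then applies. The proof of (\ref{limits}) adapts the method of slowly growing weights used by Rudin \cite{Ru} and by Foss and Korshunov \cite{FK} for convolution tails. For divergent groups we use a geometric version of the identity obtained by differentiating the generating function of a renewal sequence; related identities for Green functions are used in \cite{DPT}.

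Section \ref{geo} contains the geometric estimates and the examples. In Section \ref{cut} we turn these estimates into convolution inequalities. Theorems \ref{main} and \ref{transfer} are proved in Section \ref{conv}, and Theorem \ref{div} in Section \ref{secdiv}.

\section{Geometry of the cusps}\label{geo}

\subsection{Generalities}

Let $\overline X=X\cup\partial X$. The Gromov product $(z|z')=\frac12(d(o,z)+d(o,z')-d(z,z'))$ extends to a continuous map $\overline X\times\overline X\to[0,\infty]$, which is infinite only when $z=z'\in\partial X$. One has
\begin{equation}\label{bus}
b_j(z)=d(o,z)-2(z|\xi_j).
\end{equation}
For a parabolic point $\xi=g^{-1}\xi_j$ we put $b_\xi=b_j\circ g$. As $p\to\infty$ in $P_j$, one has $pz\to\xi_j$ uniformly on compact subsets of $\overline X\setminus\{\xi_j\}$. An element of $\Gamma$ which fixes two distinct parabolic points is trivial.

We fix a compact set $\K\subset X$ containing $o$ and the points $x,y$ under consideration. The letter $C$ denotes constants which may depend on $\Gamma$, on $\K$, and on the function $f$ when there is one. Subscripts indicate further dependence.

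Let $Y$ be a closed metric neighborhood of the convex hull of $\Lambda$ which contains $\K$. We use geometrical finiteness in the following form (\cite{Bow}, \cite[Proposition 1.10]{Ro}). For $c_0>0$ large enough, the open horoballs $H_\xi=\{b_\xi<-c_0\}$ form a locally finite family, and their closures are pairwise disjoint and disjoint from $\Gamma\K$. Write $H_j=H_{\xi_j}$, and call {\em thick} the points of $Y$ which lie in no $H_\xi$. Then there is $D>0$ such that
\begin{itemize}
\item every thick point is within distance $D$ of $\Gamma o$;
\item every point of $Y\cap\partial H_j$ is within distance $D$ of $P_jo$.
\end{itemize}
Note that if $z\in[x,\gamma y]$ and $d(z,ao)\leq D$ with $a\in\Gamma$, then
\begin{equation}\label{split}
|a|=d(x,z)+O(1),\qquad |a^{-1}\gamma|=d(z,\gamma y)+O(1).
\end{equation}

\subsection{On the excursions into a horoball}

\begin{lemma}\label{cusp}
There is a set $\T_j$ of representatives of $P_j\backslash\Gamma$ such that the closure $Q_j$ of $\T_j\K$ in $\overline X$ does not contain $\xi_j$. Furthermore:
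\begin{enumerate}
\item[(a)] $b_j(gx)=|g|+O(1)$ for $g\in\T_j$ and $x\in\K$.
\item[(b)] $d(u,pv)=b_j(u)+|p|+b_j(v)+o(1)$ as $p\to\infty$ in $P_j$, uniformly in $u,v\in\T_j\K$.
\item[(c)] Let $u\in\T_j\K$, $v\in Q_j$ and $p\in P_j$. If the geodesic from $u$ to $pv$ meets $H_j$, it enters within distance $C$ of $o$ and leaves within distance $C$ of $po$. It does meet $H_j$ whenever $|p|\geq C$.
\item[(d)] $\Gamma=S\,\T_j$ for some finite set $S\subset\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $g\in\Gamma$, the ray $[go,\xi_j)$ reaches $\partial H_j$ at time $b_j(go)+c_0$, within distance $D$ of some $po$ with $p\in P_j$. Replacing $g$ by $p^{-1}g$, we obtain a representative such that $b_j(go)\leq|g|\leq b_j(go)+c_0+D$. This gives (a). By (\ref{bus}), the function $(\cdot|\xi_j)$ is bounded on $\T_j\K$, so $\xi_j\notin Q_j$.

For (b), write
$$d(u,pv)-|p|=\bigl(d(o,u)-2(u|pv)\bigr)+\bigl(d(o,v)-2(v|p^{-1}o)\bigr).$$
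The points $pv$ and $p^{-1}o$ tend to $\xi_j$ uniformly. We conclude by (\ref{bus}), the continuity of the Gromov product and the compactness of $Q_j$.

For (c), recall that two geodesics issued from the same point of $\overline X\setminus(H_j\cup\{\xi_j\})$ and entering $H_j$ do so at a bounded distance from each other \cite[\S2]{PP}. The geodesics from points of $Q_j$ to $\xi_j$ enter $H_j$ in a compact set. Applying this to $u$, and to $v$ after translation by $p^{-1}$, locates the entrance and exit points. Next, fix a point $z\in[o,\xi_j)$ very deep in $H_j$. When $|p|$ is large, $(pv|\xi_j)$ is large while $(u|\xi_j)$ is bounded. By thinness of triangles, the geodesic from $u$ to $pv$ passes within a distance of $z$ depending only on $X$, so it meets $H_j$.

For (d), choose $a\notin P_j$ and an open neighborhood $W$ of $\xi_j$ with $W\cap aW=\emptyset$. For any $\gamma$, one of the points $\gamma o$, $a^{-1}\gamma o$ lies outside $W$. If $pgo\notin W$ with $p\in P_j$ and $g\in\T_j$, then $pQ_j\not\subset W$, which leaves finitely many choices for $p$.
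\end{proof}

\subsection{On the existence of convergent groups with a prescribed cusp}

The following variant of the constructions of \cite{DOP} and \cite[\S2]{PTV} provides examples. It is not used in the proofs of the theorems.

\begin{prop}\label{examples}
Let $f=e^{-\omega}$ be integrable on $[0,\infty)$, with $\omega$ smooth and $\omega',\omega''\to0$ at infinity. For any $\eps\in(0,1)$, there are a Hadamard surface with curvature in $[-1-\eps,-1+\eps]$ and a convergent Schottky group acting on it, with one cusp, such that $\delta=1/2$ and $F\sim cf$ for some $c>0$.
\end{prop}

\begin{proof}
Start with a Schottky group $\langle p,h\rangle$ of the hyperbolic plane $(\R^2,e^{-2t}{\rm d}x^2+{\rm d}t^2)$, where $p(x,t)=(x+1,t)$ and $h$ is hyperbolic. Let $\chi$ be a smooth function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $a$ large, we change the metric in the horoball $\{t\geq a\}$, and equivariantly in its images, into $\tau(t)^2{\rm d}x^2+{\rm d}t^2$, where
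$$\tau(t)=\exp\Bigl(-t+2\int_a^t\chi(s-a)\,\omega'(2s)\dd s\Bigr).$$
Both $\tau'/\tau$ and the curvature $-\tau''/\tau$ are uniformly close to $-1$, and $1/\tau(t)$ is proportional to $e^tf(2t)$ for $t\geq a+1$.

Take $o=(0,a)$, let $t_n$ be the maximal height of $[o,p^no]$, and put $q_n(s)=\tau(t_n)/\tau(t_n-s)$. Clairaut's relation gives, for $n\geq1$,
$$\frac{n\,\tau(t_n)}2=\int_0^{t_n-a}\frac{q_n^2\dd s}{\sqrt{1-q_n^2}},\qquad
\frac{|p^n|}2-(t_n-a)=\int_0^{t_n-a}\Bigl(\frac1{\sqrt{1-q_n^2}}-1\Bigr){\rm d}s .$$
We have $t_n\to\infty$, $q_n(s)\leq e^{-s/2}$ and $q_n(s)\to e^{-s}$, so the two integrals tend to $1$ and $\log2$. Hence $n\sim c'e^{|p^n|/2}f(|p^n|)$ for some $c'>0$. As $e^{R/2}f(R)$ is eventually increasing, the counting function of $\langle p\rangle$ is equivalent to $2c'e^{R/2}f(R)$. Thus $\langle p\rangle$ is convergent with exponent $1/2$.

The sides of the usual fundamental domain remain geodesic, and $p,h$ remain in Schottky position. Therefore $|a_1\cdots a_n|\geq\sum_i|a_i|-Cn$ whenever the $a_i$ are, alternately, non-trivial powers of $p$ and of $h$ (see \cite[\S3]{PTV}). For $m$ large,
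$$e^{C}\sum_{n\neq0}e^{-|p^n|/2}\sum_{n\neq0}e^{-|h^{mn}|/2}<1,$$
so the Poincar\'e series of $\Gamma=\langle p,h^m\rangle$ converges at $1/2$.
\end{proof}

In particular, every exponent $\alpha\geq1$ occurs in Corollary \ref{power}. By Theorem \ref{transfer}, there are also groups with $N_\Gamma(o,o;R)\sim Ce^{R/2-R^s}$ for any $0<s<1$.

\begin{remark}\label{counter}
Take $\omega(t)=\sqrt t\,(2+\cos(\pi\log_2t))$ for $t\geq1$. Then $f(t)^2/f(2t)\to\infty$ along $t=2^{2n+1}$. The elements $p^ih^mp^{i'}$ are pairwise distinct, so $N_\Gamma(o,o;2t+|h^m|)\geq N_1(t)^2$. Hence $N_\Gamma/N_{\rm cusp}$ is unbounded, although $F$ satisfies (\ref{long}).
\end{remark}

\section{On the decomposition of geodesic segments}\label{cut}

We write $\Dir_t$ for the Dirac mass at $t$ and introduce the following measures on $\R$:
$$\sigma=\sum_{\gamma\in\Gamma}e^{-\delta|\gamma|}\Dir_{|\gamma|},\qquad
\nu_j=\sum_{p\in P_j}e^{-\delta|p|}\Dir_{|p|},\qquad
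\lambda_j^x=\sum_{g\in\T_j}e^{-\delta b_j(gx)}\Dir_{b_j(gx)} .$$
Each has finitely many atoms in any half-line $(-\infty,r]$. Let $\sigma_{\geq r}$ and $\nu_{\geq r}$ be the restrictions of $\sigma$ and $\sum_j\nu_j$ to $[r,\infty)$. We also set
$$k(t)=e^{-\delta t}{\bf 1}_{t\geq0},\qquad G_{x,y}(R)=e^{-\delta R}N_\Gamma(x,y;R),\qquad G=G_{o,o}.$$
Thus $G=\sigma*k$ and $F_j=\nu_j*k$. Any positive measure $m$ satisfies
\begin{equation}\label{local}
m[t,t+1]\leq e^\delta(m*k)(t+1).
\end{equation}
By Lemma \ref{cusp} (a) and (d),
\begin{equation}\label{compare}
\lambda_j^x[t,t+1]\leq C\sigma[t-C,t+C],\qquad \sigma[t,t+1]\leq C\lambda_j^x[t-C,t+C].
\end{equation}

From here until the end of Section \ref{conv}, the group $\Gamma$ is convergent. Then $\sigma$ is finite, $G$ is bounded and integrable, and $\lambda_j^x$ has mass $E_j(x)$.

\begin{prop}\label{renewal}
There is a positive measure $\rho$ on $[0,\infty)$, of mass at most $1/2$, such that for all $R\geq0$,
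$$G(R)\leq(\rho*G)(R)+Ck(R)\qquad\mbox{and}\qquad(\rho*k)(R)\leq CF(R+C).$$
\end{prop}

\begin{proof}
Fix $r\geq3D$ such that $e^{2\delta D}\sigma[r-D,\infty)\leq1/2$, and set
$$\mathcal A=\{gp\ \mid\ |g|\leq r+D,\ \ p\in P_1\cup\dots\cup P_\ell,\ \ |gp|\geq r-D\}.$$
Let $|\gamma|>r$, and let $z$ be the first thick point of $[o,\gamma o]$ with $d(o,z)\geq r$. Then $z$ is within distance $D$ of $ao$ for some $a\in\mathcal A$. This is clear if $d(o,z)=r$. Otherwise $z$ is the exit point from a horoball which the segment entered before time $r$. We may write this horoball as $gH_j$, with $go$ within distance $D$ of the entrance point, and $z$ is then within distance $D$ of $gP_jo$.

Since $|a|+|a^{-1}\gamma|\leq|\gamma|+2D$, we obtain
$$N_\Gamma(o,o;R)\leq N_\Gamma(o,o;r)+\sum_{a\in\mathcal A}N_\Gamma(o,o;R+2D-|a|).$$
This is the first inequality, with $\rho=\sum_{a\in\mathcal A}e^{-\delta(|a|-2D)}\Dir_{|a|-2D}$. The second follows from
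$$e^{\delta R}(\rho*k)(R)=\#\{a\in\mathcal A\mid |a|\leq R+2D\}\leq N_\Gamma(o,o;r)\sum_jN_j(R+r+3D).$$
\end{proof}

We now isolate the segments which consist essentially of one excursion. For $r>0$, let $\Omega_r$ be the union of the finitely many sets
\begin{equation}\label{cosets}
g^{-1}P_jh=\{\gamma\mid\gamma h^{-1}\xi_j=g^{-1}\xi_j\},\qquad g,h\in\T_j,\quad b_j(gx)\leq r,\quad b_j(hy)\leq r,
\end{equation}
where $1\leq j\leq\ell$. Write $G_{x,y}=A_r+B_r$, where $A_r$ is the contribution of $\Omega_r$ and $B_r$ that of its complement. Let $\lambda^x_{j,r}$ be the restriction of $\lambda_j^x$ to $(-\infty,r]$; its mass $E_{j,r}(x)$ increases to $E_j(x)$ as $r\to\infty$. Finally, set
$$\Phi_r=\sum_j\lambda^x_{j,r}*\lambda^y_{j,r}*F_j,\qquad \Phi=\sum_jE_j(x)E_j(y)F_j .$$
The function $\Phi_r$ is a finite combination of translates of the $F_j$, and $\Phi(R)=e^{-\delta R}N_{\rm cusp}(x,y;R)$.

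\begin{prop}\label{decomp}
For all $r,\theta>0$ and $R\geq0$, with $C$ independent of $r$:
\begin{enumerate}
\item[(a)] $e^{-\delta\theta}\Phi_r(R-\theta)-C_{r,\theta}k(R)\leq A_r(R)\leq e^{\delta\theta}\Phi_r(R+\theta)+C_{r,\theta}k(R)$;
\item[(b)] $B_r(R)\leq C(\sigma_{\geq r-C}*\sigma_{\geq r-C}*k)(R+C)+C_rk(R)$;
\item[(c)] $(\nu_{\geq r'}*\nu_{\geq r'}*k)(R)\leq CB_r(R+C)$, for some $r'$ which depends on $r$ but not on $R$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Two distinct sets (\ref{cosets}) share at most one element, since the quotient of two common elements fixes two parabolic points. By Lemma \ref{cusp} (b), the number of $\gamma\in g^{-1}P_jh$ with $d(x,\gamma y)\leq R$ lies, up to a bounded term, between the two numbers $N_j(R-b_j(gx)-b_j(hy)\pm\theta)$. It remains to sum over $j,g,h$.

(b) Let $d(x,\gamma y)>2r$, and remove from $[x,\gamma y]$ a piece of length $r$ at each end. If the remaining segment has no thick point, it lies in a single horoball $H_\xi$. Then $b_\xi(x)\leq r$ and $b_{\gamma^{-1}\xi}(y)\leq r$, so $\gamma\in\Omega_r$. Hence, by (\ref{split}), all but finitely many $\gamma\notin\Omega_r$ can be written $\gamma=aa'$ with
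$$|a|,|a'|\geq r-C\qquad\mbox{and}\qquad|a|+|a'|\leq d(x,\gamma y)+C .$$
Counting these pairs gives (b).

(c) Fix a hyperbolic element $a\in\Gamma$, so that $a\xi_j\neq\xi_i$ for all $i,j$. The map $(p,q)\mapsto paq$ is injective on $P_i\times P_j$, and $d(x,paqy)\leq|p|+|q|+C$. It therefore suffices to show that $paq\notin\Omega_r$ when $|p|$ and $|q|$ are large.

If this fails, there are parabolic points $\xi,\eta$ and elements $\gamma_n=p_naq_n$, with $p_n,q_n\to\infty$, such that $\gamma_n\eta=\xi$ for all $n$. Since $aq_no\to a\xi_j\neq\xi_i$, we have $\gamma_no\to\xi_i$. In the same way $\gamma_n^{-1}o\to\xi_j$. On the other hand, $\gamma_n$ tends to infinity in a single set (\ref{cosets}), so $\gamma_no\to\xi$ and $\gamma_n^{-1}o\to\eta$. Thus $\gamma_n\xi_j=\xi_i$, that is $a\xi_j=\xi_i$, a contradiction.
\end{proof}

\section{Counting for convergent groups}\label{conv}

\subsection{Subexponential cusps}

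Let $f$ satisfy (\ref{long}), with $f$ and $1/f$ locally bounded. The convergence in (\ref{long}) is then locally uniform in $t$ \cite[Theorem 1.2.1]{BGT}. Hence $f(R-t)\leq Ce^{\delta t/2}f(R)$ for $0\leq t\leq R$, and consequently
\begin{equation}\label{kf}
k=o(f),\qquad f*k=O(f).
\end{equation}

\begin{prop}\label{bound}
If $f$ is subexponential and $F=O(f)$, then $G=O(f)$ and
$$\lim_{r\to\infty}\limsup_{R\to\infty}B_r(R)/f(R)=0.$$
\end{prop}

\begin{proof}
Let $m$ be a positive measure on $[0,\infty)$ with $m*k=O(f)$. By (\ref{local}) we have $m[t,t+1]=O(f(t))$. So (\ref{long}) and (\ref{jump}) give
\begin{equation}\label{middle}
\lim_{s\to\infty}\limsup_{R\to\infty}\frac1{f(R)}\int_{[s,R-s]}f(R-t)\dd m(t)=0.
\end{equation}
This applies to $m=\rho$ by Proposition \ref{renewal}. Put $M(R)=\sup_{[0,R]}G/f$, which is finite. If we fix $s$ large enough, then for all $R$ greater than some $R_0$,
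\begin{eqnarray*}
(\rho*G)(R)&\leq&M(R)\Bigl(\int_{[0,s)}+\int_{[s,R-s]}\Bigr)f(R-t)\dd\rho(t)+\|G\|_\infty\,\rho(R-s,R]\\
&\leq&\Bigl(\frac34M(R)+C_s\Bigr)f(R).
\end{eqnarray*}
Proposition \ref{renewal} now yields $M(R)\leq\max\bigl(M(R_0),\frac34M(R)+C\bigr)$, so $G=O(f)$.

Therefore (\ref{middle}) also applies to $m=\sigma$. The second assertion follows from Proposition \ref{decomp} (b) and the inequality $(\sigma_{\geq s}*\sigma_{\geq s}*k)(R)\leq\int_{[s,R-s]}G(R-t)\dd\sigma(t)$.
\end{proof}

\begin{proof}[Proof of (iii)$\Rightarrow$(ii) in Theorem \ref{main} and of (a)$\Rightarrow$(b) in Theorem \ref{transfer}]
Put $f=F$ in the first case. In both cases $F=O(f)$ and $F_j(R+t)=F_j(R)+o(f(R))$. Letting $R\to\infty$ and then $\theta\to0$ in Proposition \ref{decomp} (a), we find
\begin{equation}\label{Ar}
A_r=\sum_jE_{j,r}(x)E_{j,r}(y)F_j+o(f).
\end{equation}
Letting $r\to\infty$ and using Proposition \ref{bound}, we obtain $G_{x,y}=\Phi+o(f)$. As $\Phi$ is comparable to $F$, this proves both implications, together with the formula for $C(x,y)$.
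\end{proof}

\subsection{Arbitrary cusps}

We now prove (\ref{limits}), which gives (i)$\Leftrightarrow$(ii). The idea is that $G_{x,y}$ and $\Phi$ always have the same averages against suitable weights.

For $0<\eps<\delta/2$ and $T>0$, consider the bounded non-decreasing function
$$u(t)=e^{\eps\min(t^+,T)}-1 .$$
For a positive measure or function $m$ on $\R$, let $\|m\|$ be its total mass and $\langle m\rangle$ the integral of $u$ against it. Since some $P_j$ has exponent $\delta$, we have $\int_0^\infty e^{\eps t}F(t)\dd t=\infty$. We may therefore choose $T=T(\eps)$ so that
$$\langle F\rangle=\sqrt\eps .$$
We let $\eps\to0$ and use three elementary facts.
\begin{enumerate}
\item The function $1+u$ is submultiplicative, so
$\langle m*m'\rangle\leq\langle m\rangle\|m'\|+\|m\|\langle m'\rangle+\langle m\rangle\langle m'\rangle$.
\item One has $|u(t+s)-u(t)|\leq(e^{\eps|s|}-1)(1+u(t))$. Hence a fixed translation changes $\langle m\rangle$ by $O(\eps)$, as long as $\|m\|$ and $\langle m\rangle$ are bounded.
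\item One has $\langle k\rangle=O(\eps)$. Also $\langle m\rangle\leq\delta\langle m*k\rangle$, because $u$ is non-decreasing.
\end{enumerate}
Proposition \ref{renewal} gives first $\langle\rho\rangle=O(\sqrt\eps)$, and then
$$\langle G\rangle\leq O(\sqrt\eps)+\Bigl(\frac12+O(\sqrt\eps)\Bigr)\langle G\rangle .$$
As $\langle G\rangle$ is finite, both $\langle G\rangle$ and $\langle\sigma\rangle$ are $O(\sqrt\eps)$. We apply fact 1 to $m=\sigma_{\geq r-C}$ and $m'=m*k\leq G$. By Proposition \ref{decomp} (b),
$$\langle B_r\rangle\leq C\|\sigma_{\geq r-C}\|\sqrt\eps+C_r\eps .$$
By Proposition \ref{decomp} (a), in which $\theta$ is arbitrary,
$$\langle A_r\rangle=\sum_jE_{j,r}(x)E_{j,r}(y)\langle F_j\rangle+o(\sqrt\eps).$$
Letting $r\to\infty$ gives $\langle G_{x,y}\rangle=\langle\Phi\rangle+o(\sqrt\eps)$. Since $\langle\Phi\rangle$ is comparable to $\sqrt\eps$, the ratio $\langle G_{x,y}\rangle/\langle\Phi\rangle$ tends to $1$.

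A fixed bounded interval contributes only $O(\eps)$ to either integral. Hence neither $\liminf G_{x,y}/\Phi>1$ nor $\limsup G_{x,y}/\Phi<1$ can occur. \hfill$\Box$

\subsection{On the necessity of the hypotheses}

We recover $N_j$ from $N_\Gamma$ by pushing the base points into the $j$-th cusp. Fix $j$, and let $z_T$ be the point of $[o,\xi_j)$ at distance $T$ from $o$. The terms of the series
$$e^{-\delta T}E_i(z_T)=\sum_{\xi\in\Gamma\xi_i}e^{-\delta(T+b_\xi(z_T))}$$
are bounded by $e^{-\delta b_\xi(o)}$. They tend to $0$ as $T\to\infty$, except the term $\xi=\xi_j$, which equals $1$. Therefore
\begin{equation}\label{deep}
\lim_{T\to\infty}e^{-\delta T}E_i(z_T)={\bf 1}_{i=j}.
\end{equation}
Counting only the elements of $P_j$, we also have, for any $\theta>0$,
\begin{equation}\label{lower}
G_{z_T,z_T}(R)\geq e^{\delta(2T-\theta)}F_j(R+2T-\theta)-C_{T,\theta}k(R).
\end{equation}

\begin{proof}[Proof of (b)$\Rightarrow$(a) in Theorem \ref{transfer}]
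Since $F_i\leq G=O(f)$ for all $i$, Proposition \ref{bound} applies. Let $\underline c$ and $\overline c$ be the lower and upper limits of $F_j/f$. By (\ref{lower}), we have $e^{2\delta T}\overline c\leq C(z_T,z_T)$.

For $x=y=z_T$, the function $\Phi_r$ is the sum of $e^{2\delta T}F_j(\cdot+2T)$ and of translates of the $F_i$ whose coefficients add up to at most $\sum_iE_i(z_T)^2-e^{2\delta T}$. We take the lower limit in $R$ in Proposition \ref{decomp} (a), then let $\theta\to0$ and $r\to\infty$. This gives
$$C(z_T,z_T)\leq e^{2\delta T}\underline c+\Bigl(\sum_iE_i(z_T)^2-e^{2\delta T}\Bigr)\sup\frac Ff .$$
Dividing by $e^{2\delta T}$ and using (\ref{deep}), we obtain $\overline c\leq\underline c$.
\end{proof}

\begin{proof}[Proof of (ii)$\Rightarrow$(iii) in Theorem \ref{main}]
The function $F$ is integrable, and $F$ and $1/F$ are locally bounded on $[0,\infty)$. Moreover $k=o(F)$, since the groups $P_j$ are infinite.

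{\bf Step 1: translations.} By (ii) and (\ref{deep}), there is a function $\eps(T)\to0$ such that, for all $T'\geq T$ and all large $R$,
\begin{equation}\label{read}
\bigl|e^{-\delta(T+T')}G_{z_{T'},z_T}(R)-F_j(R)\bigr|\leq\eps(T)F(R).
\end{equation}
Let $t\geq0$. The triangle inequality gives $G_{z_{T+t},z_T}(R)\leq e^{\delta t}G_{z_T,z_T}(R+t)$, and clearly $F(R)\leq e^{\delta t}F(R+t)$. Since $T$ is arbitrary, (\ref{read}) yields
\begin{equation}\label{onesided}
F_j(R)\leq F_j(R+t)+o(F(R+t)).
\end{equation}
Summing over $j$, we get $\liminf_RF(R+t)/F(R)\geq1$ for every $t\geq0$.

Next, combine (\ref{read}) with (\ref{lower}) for $\theta=1/T$, and sum over $j$. If $T$ is so large that $s=2T-1/T\geq t$, we obtain
$$\limsup_{R\to\infty}\frac{F(R+t)}{F(R)}\leq\limsup_{R\to\infty}\frac{F(R+s)}{F(R)}\leq e^{\delta/T}\bigl(1+\ell\,\eps(T)\bigr).$$
Letting $T\to\infty$ proves (\ref{long}) for $F$. By (\ref{onesided}), each difference $F_j(R+t)-F_j(R)$ is at least $-o(F(R))$. Their sum is $o(F(R))$, so each of them is $o(F(R))$.

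{\bf Step 2: two long excursions.} By Step 1, formula (\ref{Ar}) holds with $f=F$. Comparing it with (ii), we see that $\eta_r=\limsup_RB_r(R)/F(R)$ tends to $0$ as $r\to\infty$. Let $r'$ be given by Proposition \ref{decomp} (c). There is $r''$ such that $F(t)\leq2(\nu_{\geq r'}*k)(t)$ for $t\geq r''$. Using (\ref{kf}), we obtain
$$\int_{r''}^{R-r''}F(t)F(R-t)\dd t\leq4(\nu_{\geq r'}*\nu_{\geq r'}*k*k)(R)\leq\bigl(C\eta_r+o(1)\bigr)F(R).$$
This proves (\ref{jump}) for $F$.
\end{proof}

\section{Counting for divergent groups}\label{secdiv}

We now assume the hypotheses of Theorem \ref{div}, and normalize $\|\mu_o\|=1$. We use the following facts from \cite[Chapter 1]{Ro}. Every $\Gamma$-invariant $\delta$-conformal density is a multiple of $(\mu_x)$. The measure $\mu_x$ is carried by the radial limit set. The shadow of the ball $B(ao,D)$ seen from $y$ has $\mu_y$-measure $O(e^{-\delta|a|})$.

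The length spectrum is non-arithmetic because there is a cusp \cite{DP}. So $G(R)\to0$ by Roblin's theorem. Thus $\sigma[t,t+1]$ and $\lambda_j^x[t,t+1]$ tend to $0$, while $U(R)=\sigma[0,R]$ tends to infinity. It follows that $U(R+t)\sim U(R)$ for each $t$, and that
\begin{equation}\label{cesaro}
\sigma*v=o(U),\qquad\lambda_j^x*v=o(U)
\end{equation}
for every bounded function $v$ which vanishes near $-\infty$ and tends to $0$ at $+\infty$.

Let $f$ be continuous and positive on $[0,\infty)$, with $f(R)\sim L(R)R^{-\alpha}$. The Poincar\'e series of each $P_j$ converges at $\delta$ (\cite{DOP}; this also follows from (\ref{shadow}) below), so $f$ is integrable. Since $m_\Gamma$ is infinite, $tf(t)$ is not integrable. Hence $\beta=\alpha-1$ belongs to $[0,1]$. We set $\kappa=\sum_jc_j\kappa_j^2$ and
$$\varphi(t)=tf(t),\qquad\psi(t)=\delta\int_t^\infty f(s)\dd s\qquad(t\geq0),$$
both functions being $0$ for $t<0$. By Karamata's theorem \cite[\S1.5]{BGT},
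\begin{equation}\label{kara}
\varphi(t)=\bigl(\beta/\delta+o(1)\bigr)\psi(t).
\end{equation}
A function $v:\R\to[0,\infty)$ is called {\em flat} if it is bounded, vanishes near $-\infty$, and satisfies $\sup_{|s|\leq c}|v(t+s)-v(t)|\to0$ as $t\to+\infty$, for every $c>0$. Theorem \ref{div} rests on three propositions.

\begin{prop}\label{ratio}
If $v$ is flat, then $\lambda_j^x*v=\kappa_j\|\mu_x\|\,\sigma*v+o(U)$.
\end{prop}

\begin{prop}\label{exit}
The functions $v_j=\lambda_j^y*\psi$ are flat, and $\sum_jc_j\kappa_jv_j(R)\to\|\mu_y\|$ as $R\to\infty$.
\end{prop}

\begin{prop}\label{mark}
Set $I_j=\lambda_j^x*\lambda_j^y*\varphi$. For every $\theta>0$ and all $R\geq0$,
$$\Bigl|R\,G_{x,y}(R)-\sum_jc_jI_j(R)\Bigr|\leq\theta\sum_jI_j(R)+C_\theta\,(G*G)(R+C_\theta).$$
\end{prop}

\subsection{Proof of Theorem \ref{div}}

{\bf Step 1: the function $U$.} Proposition \ref{ratio} with $v={\bf 1}_{[0,\infty)}$ gives
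\begin{equation}\label{distrib}
\lambda_j^x(-\infty,R]\sim\kappa_j\|\mu_x\|U(R).
\end{equation}
So the measure $\lambda=\sum_jc_j\kappa_j\lambda_j^o$ satisfies $\lambda(-\infty,R]\sim\kappa U(R)$. By Proposition \ref{exit} we have $\lambda*\psi\to1$, so the Laplace transforms satisfy $\widehat\lambda(s)\widehat\psi(s)\sim1/s$ as $s\to0^+$. The function $\int_0^R\psi$ is regularly varying with index $1-\beta$. Applying Karamata's Tauberian theorem \cite[Theorem 1.7.1]{BGT} to $\psi$ and then to $\lambda$, we obtain
\begin{equation}\label{U}
U(R)\sim\frac{\sin\pi\beta}{\pi\beta(1-\beta)}\cdot\frac R{\kappa\int_0^R\psi}\,,
\end{equation}
where the first factor is read as $1$ when $\beta=0$ or $\beta=1$.

\medskip\noindent
{\bf Step 2: the case $\alpha>1$.} By (\ref{kara}) and the boundedness of $v_j$, we have $\lambda_j^y*\varphi=\frac\beta\delta v_j+o(1)$. Hence, by (\ref{cesaro}) and Proposition \ref{ratio},
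$$I_j=\frac\beta\delta\,\kappa_j\|\mu_x\|\,\sigma*v_j+o(U).$$
In particular $I_j=O(U)$, and Proposition \ref{exit} gives $\sum_jc_jI_j\sim\frac\beta\delta\|\mu_x\|\|\mu_y\|U$. Moreover $G*G=\sigma*(k*G)=o(U)$ by (\ref{cesaro}). Proposition \ref{mark} therefore yields
$$G_{x,y}(R)\sim\frac\beta\delta\,\|\mu_x\|\|\mu_y\|\frac{U(R)}R .$$
We conclude with (\ref{U}), since $\int_0^R\psi\sim\frac{\delta R^{2-\alpha}L(R)}{\beta(1-\beta)}$ if $\alpha<2$, and $\int_0^R\psi\sim\delta\int_1^R\frac{L(t)}t\dd t$ if $\alpha=2$.

\medskip\noindent
{\bf Step 3: the case $\alpha=1$.} Here $\varphi$ and $U\sim1/(\kappa\psi)$ are slowly varying, and $\varphi U\to0$ by (\ref{kara}). Put $m_j=\lambda_j^x*\lambda_j^y$ and $G^*(R)=\sup_{[R/5,2R]}G$. By (\ref{distrib}) and slow variation,
$$\int_{t<R/2}\varphi(R-t)\dd m_j(t)\sim\kappa_j^2\|\mu_x\|\|\mu_y\|\,\varphi(R)U(R)^2 .$$
If two numbers add up to at least $R/2$, one of them is at least $R/4$. By (\ref{local}) and (\ref{compare}), this gives $m_j[t,t+1]\leq CU(R)G^*(R)$ for $R/2\leq t\leq R$ and $R$ large. The rest of the integral $I_j(R)$ is thus at most
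$$CU(R)G^*(R)\,R\varphi(R)=o(RG^*(R)).$$
In the same way $(G*G)(R+C_\theta)=O(U(R)G^*(R))=o(RG^*(R))$. With $W=fU^2$, Proposition \ref{mark} becomes
\begin{equation}\label{one}
G_{x,y}=\bigl(\kappa\|\mu_x\|\|\mu_y\|+o(1)\bigr)W+o(G^*).
\end{equation}

It remains to show that $G^*=O(W)$. For $\eta>0$, the number $M_\eta=\sup_{R\geq1}G(R)/(W(R)+\eta)$ is finite. As $W$ is regularly varying, $G^*\leq CM_\eta(W+\eta)$ on $[5,\infty)$. By (\ref{one}) with $x=y=o$, there is $R_0$, independent of $\eta$, such that $G\leq CW+\frac12M_\eta(W+\eta)$ on $[R_0,\infty)$. So $M_\eta$ is bounded independently of $\eta$, and $G^*=O(W)$. Now (\ref{one}) gives $G_{x,y}\sim\|\mu_x\|\|\mu_y\|f/(\kappa\psi^2)$, as required. \hfill$\Box$

\subsection{Proofs of the three propositions}

\begin{proof}[Proof of Proposition \ref{ratio}]
We imitate Patterson's construction. For $z\in X$, consider the measure on $\overline X$
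$$m^R_{z,x}=\frac1{U(R)}\sum_{\gamma\in\Gamma}e^{-\delta d(z,\gamma x)}\,v(R-|\gamma|)\,\Dir_{\gamma x}.$$
Its mass is bounded as $R\to\infty$. By flatness and (\ref{cesaro}), it changes by $o(1)$ in total variation if the arguments of $v$ are perturbed by bounded amounts.

Take any sequence $R_n\to\infty$ along which $m^R_{o,x}$ and $m^R_{o,o}$ converge weakly. The function $d(z,\cdot)-d(o,\cdot)$ extends continuously to $\overline X$. Hence $m^{R_n}_{z,x}$ converges for every $z$, and the limits form a $\delta$-conformal density, carried by $\Lambda$ because $U\to\infty$. This density is $\Gamma$-invariant, since $|a\gamma|=|\gamma|+O(1)$ for each fixed $a$. It therefore equals $(c(x)\mu_z)_z$ for some $c(x)\geq0$. The same holds with $o$ in place of $x$, and $c(o)=\lim(\sigma*v)(R_n)/U(R_n)$. The symmetry $\gamma\mapsto\gamma^{-1}$ gives $\|m^R_{o,x}\|=\|m^R_{x,o}\|$, so $c(x)=c(o)\|\mu_x\|$.

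Choose a continuous function $\chi\geq0$, with compact support in $\overline X\setminus\{\xi_j\}$, such that $\sum_{p\in P_j}\chi\circ p=1$ on $P_jQ_j$. The set $P_jQ_j$ is closed in $\overline X\setminus\{\xi_j\}$ and contains $\Gamma\K$, so it contains $\Lambda\setminus\{\xi_j\}$. We have
$$(\lambda_j^x*v)(R)=\sum_{\gamma\in\Gamma}\chi(\gamma x)\,e^{-\delta b_j(\gamma x)}\,v(R-b_j(\gamma x)).$$
By (\ref{bus}), $b_j(\gamma x)=|\gamma|+O(1)$ in all non-zero terms, and
$$\frac{(\lambda_j^x*v)(R_n)}{U(R_n)}=\int\chi\,e^{2\delta(\cdot|\xi_j)}\dd m^{R_n}_{o,x}+o(1)\longrightarrow c(x)\kappa_j=\kappa_j\|\mu_x\|\,c(o).$$
Every sequence tending to infinity has a subsequence of this kind, so the proposition follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exit}]
We sort the rays issued from $y$ according to the horoball in which they lie at time $R$. Let $\Delta_j\subset Q_j$ be a Borel fundamental domain for $P_j$ in $\Lambda\setminus\{\xi_j\}$. For $g\in\T_j$ and $p\in P_j$, write $b=b_j(gy)$. Letting $v$ tend to $\zeta\in\Delta_j$ in Lemma \ref{cusp} (b), we find
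$$\lim_{v\to\zeta}\bigl(d(p^{-1}gy,v)-d(o,v)\bigr)=b+|p|-2(\zeta|\xi_j)+o(1)$$
as $p\to\infty$, uniformly in $g$ and $\zeta$. By invariance and conformality,
\begin{equation}\label{shadow}
\mu_y(g^{-1}p\Delta_j)=\mu_{p^{-1}gy}(\Delta_j)=(\kappa_j+o(1))\,e^{-\delta(b+|p|)},
\end{equation}
uniformly in $g$. By Lemma \ref{cusp} (c), there is $C_1$ such that, for $\eta\in g^{-1}p\Delta_j$, the set $J$ of times at which the ray $[y,\eta)$ lies in $g^{-1}H_j$ satisfies
$$(b+C_1,\,b+|p|-C_1)\subset J\subset(b-C_1,\,b+|p|+C_1).$$

Fix $r>C_1$, and let $\mathcal E$ be the union of the sets $g^{-1}p\Delta_j$ over all $j,g,p$ with $b\leq R-r$ and $|p|>R-b+C_1$. This union is disjoint, because the corresponding rays lie in $g^{-1}H_j$ at time $R$. It contains every radial point $\eta$ such that $[y,\eta)$ has no thick point between the times $R-2r$ and $R+2r$. The other radial points lie in the shadows of the balls $B(ao,D)$ with $\bigl||a|-R\bigr|\leq2r+C$. Their measure is at most $C\sigma[R-2r-C,R+2r+C]$, which tends to $0$. Thus $\mu_y(\mathcal E)\to\|\mu_y\|$ as $R\to\infty$.

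On the other hand, $\nu_j(t,\infty)=\delta\int_t^\infty F_j-F_j(t)=(c_j+o(1))\psi(t)$. Summing (\ref{shadow}), we obtain
$$\mu_y(\mathcal E)=\sum_j\int_{b\leq R-r}\bigl(c_j\kappa_j+O(\eps(r))\bigr)\psi(R-b)\dd\lambda_j^y(b),$$
where $\eps(r)\to0$ as $r\to\infty$, and each of the $\ell$ summands is non-negative. The range $b>R-r$ contributes $o(1)$ to $v_j(R)$.

Choose $i$ with $c_i>0$. The last formula, for one large value of $r$, shows that $v_i$ is bounded. Since $\psi(t)\leq C_c\,\psi(t+s)$ for $t\in\R$ and $0\leq s\leq c$, the inequalities (\ref{compare}) give $v_j(R)\leq Cv_i(R+C)$. So all the $v_j$ are bounded. Letting $R\to\infty$ and then $r\to\infty$ gives the announced limit.

Finally, for all $c,\theta>0$, one has $\sup_{|s|\leq c}|\psi(t+s)-\psi(t)|\leq\theta\psi(t)$ for $t$ outside a bounded interval. As $v_j$ is bounded and $\lambda_j^y[t,t+1]\to0$, the function $v_j$ is flat.
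\end{proof}

\begin{proof}[Proof of Proposition \ref{mark}]
We compute in two ways the sum
$$Z(R)=e^{-\delta R}\sum_{d(x,\gamma y)\leq R}d(x,\gamma y).$$
Call a term {\em negligible} if its absolute value is at most $C_\theta(G*G)(R+C_\theta)$. First, summation by parts gives $Z(R)=RG_{x,y}(R)-(G_{x,y}*k)(R)$. The last term is negligible, since $k\leq G$ and $G_{x,y}(t)\leq CG(t+C)$.

We may assume $\theta\leq1$. Choose $r\geq1$ such that, for $|p|>r$, the error in Lemma \ref{cusp} (b) is at most $\theta$ and the geodesics of Lemma \ref{cusp} (c) meet $H_j$. Let $n(\gamma)$ be the number of $a\in\Gamma$ with $d(ao,[x,\gamma y])\leq D$. The thick part of $[x,\gamma y]$ has length at most $2Dn(\gamma)$. By local finiteness, this segment meets at most $Cn(\gamma)$ horoballs.

For each $j$ and $g\in\T_j$, there is a unique decomposition $\gamma=g^{-1}ph$ with $p\in P_j$ and $h\in\T_j$. By Lemma \ref{cusp} (c), the segment $[x,\gamma y]$ meets $g^{-1}H_j$ if $|p|>r$. Whenever it meets this horoball, it spends a time $|p|+O(1)$ there. Consequently
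$$d(x,\gamma y)=\sum_j\ \sum_{\substack{g^{-1}ph=\gamma\\|p|>r}}|p|+O_r(n(\gamma)).$$
We sum this over the $\gamma$ with $d(x,\gamma y)\leq R$. By (\ref{split}),
$$e^{-\delta R}\sum_{d(x,\gamma y)\leq R}n(\gamma)\leq C(\sigma*\sigma*k)(R+C).$$
This is negligible, because $k(t)\leq e^\delta(k*k)(t+1)$. By Lemma \ref{cusp} (b), the remaining part of $Z(R)$ lies between the two numbers
$$e^{\pm\delta\theta}\sum_j(\lambda_j^x*\lambda_j^y*V_j)(R\pm\theta),\qquad\mbox{where}\quad V_j(t)=e^{-\delta t}\sum_{\substack{p\in P_j\\r<|p|\leq t}}|p| .$$
Summation by parts and {\bf (RV)} give $V_j(t)=(c_j+o(1))\varphi(t)$. Hence
$$\bigl|e^{\pm\delta\theta}V_j(t\pm\theta)-c_j\varphi(t)\bigr|\leq C\theta\varphi(t)+C_\theta k(t)\qquad(t\in\R).$$
By Lemma \ref{cusp} (a), $(\lambda_j^x*\lambda_j^y*k)(R)\leq C(\sigma*\sigma*k)(R+C)$, which is negligible. This proves the proposition with $C\theta$ in place of $\theta$, which suffices.
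\end{proof}

\end{document}
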